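\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dloc}{\dim_{loc}}
\newcommand{\lloc}{\underline{\dim}_{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Sets of local dimensions]{Local dimensions of measures of finite type: the sets that occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

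\begin{abstract}
We prove that the set of local dimensions of every self-similar measure of finite type on $\mathbb{R}^d$ is a finite union of compact intervals, that the local dimensions at periodic points are dense in it, and that the multifractal spectrum is the maximum of finitely many concave functions. No comparability, positivity or irreducibility assumption is made. The lower local dimensions also form a finite union of compact intervals.

On the line the description is exact: the sets of local dimensions that occur are the finite unions of compact intervals in $(0,\infty)$ with minimum at most $1$. We also answer two questions of Rutar. A self-similar measure that is not of finite type can have infinitely many isolated local dimensions, and one of finite type can have a concave spectrum and yet fail the multifractal formalism.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

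Under the open set condition, the set $D(\mu)$ of local dimensions of a self-similar measure $\mu$ is a closed interval. With overlaps it can have an isolated point \cite{HL}, two non-trivial components \cite{T}, or arbitrarily many isolated points \cite{H1}. For measures of finite type on the line, $D(\mu)$ has been studied in \cite{HHM,HHN,HHS} through the transition matrices of Feng \cite{F}. The main theorem of Hare, Hare and Simms \cite{HHS} says that if $\mu$ is `comparable', then the local dimensions at the points of a loop class of `positive type' form a closed interval, in which those at periodic points are dense. This describes all of $D(\mu)$ only when $\mu$ is comparable and all maximal loop classes are of positive type.

The strongest later results that we know also carry hypotheses of this kind. Hare and Rutar \cite{HR} proved that $D(\mu)$ is a finite union of compact intervals under the finite neighbour condition on the line, provided each maximal loop class satisfies a simplicity or irreducibility assumption. They asked what happens without that assumption, and whether there is a similar result for lower local dimensions. Rutar \cite{R} proved, again on the line and for irreducible, non-degenerate loop classes, that the multifractal spectrum is the maximum of finitely many concave functions. Feng and Lau \cite{FL} assume only the weak separation condition, but they obtain the decreasing part of the spectrum only after restricting $\mu$ to a special open ball.

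In this paper we describe $D(\mu)$ and the whole spectrum with no assumption on the probabilities or the loop classes. Theorem \ref{thm:main} states that for every self-similar measure of finite type on $\mathbb{R}^d$, the set $D(\mu)$ is a finite union of compact intervals, periodic points give a dense subset of it, and the Hausdorff and packing spectra both equal the maximum of finitely many explicitly defined concave functions. Theorem \ref{thm:lower} settles the question about lower local dimensions. We need only the weak separation condition together with a very weak finite type condition, essentially that of Bandt and Barnsley \cite{BB}. The contraction factors need not be commensurate. Whether the weak separation condition alone suffices is left open in general; Proposition \ref{prop:cases} and Remark \ref{rem:cases} give large classes in which it does.

Unlike the earlier work, we do not try to find the local dimensions at the points of each loop class separately. We attach to a loop class only the values that come from those products of transition matrices whose norm is carried by one distinguished diagonal entry. Such products can be multiplied freely, so they give an interval. The main step, Lemma \ref{lem:key}, shows that wherever the local dimension exists, almost all scales are governed by such products, though possibly from several different classes.

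Section \ref{sec:basic} contains the definitions, and Section \ref{sec:matrices} introduces the transition matrices. The structure theorems are proved in Section \ref{sec:structure}.

Section \ref{sec:examples} shows that the results are sharp. Every finite union of compact intervals in $(0,\infty)$ with minimum at most $1$ equals $D(\mu)$ for a measure of finite type on the line. Rutar \cite{R} asked whether the spectrum of \emph{every} self-similar measure is the maximum of finitely many concave functions, and whether a concave spectrum forces the multifractal formalism. We give a counterexample to each.

\section{Basic Definitions and Notation}
\label{sec:basic}

\subsection{Iterated function systems and finite overlap type}

Let $S_0,\dots,S_k$ be contracting similarities of $\mathbb{R}^d$, an iterated function system (IFS). We assume that the self-similar set $K=\bigcup_j S_jK$ is not a point, and rescale so that it has diameter $1$. Given probabilities $p_j>0$, the self-similar measure is the probability measure $\mu=\sum_j p_jS_j\mu$, where $g\mu=\mu\circ g^{-1}$. For $x\in K$,
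\[
\dloc\mu(x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r}
\]
when the limit exists, and $\lloc\mu(x)$ is the lower limit. Balls are closed. Put
\[
E_\alpha=\{x\in K:\dloc\mu(x)=\alpha\},\qquad D(\mu)=\{\alpha:E_\alpha\neq\emptyset\}.
\]
The \emph{multifractal spectrum} is $\alpha\mapsto\dim_H E_\alpha$. The empty set has dimension $-\infty$.

For a word $\sigma=(\sigma_1,\dots,\sigma_n)$, let $S_\sigma=S_{\sigma_1}\cdots S_{\sigma_n}$ and $p_\sigma=p_{\sigma_1}\cdots p_{\sigma_n}$. Let $\cS$ be the set of all maps $S_\sigma$, including the identity. A \emph{periodic point} is the fixed point of an element of $\cS\setminus\{\id\}$. If a similarity $g$ has ratio $r_g$, we call $\ell(g)=-\log r_g$ its \emph{length}, and we put $L=\max_j\ell(S_j)$. Let $\Lambda_t$ be the set of words $\sigma$ with $\ell(S_\sigma)\ge t$ such that no proper prefix has this property. For $t>-L$ and $\sigma\in\Lambda_t$ we have $t\le\ell(S_\sigma)<t+L$, and
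\begin{equation}\label{eq:ss}
\mu=\sum_{\sigma\in\Lambda_t}p_\sigma S_\sigma\mu .
\end{equation}

The \emph{weak separation condition} \cite{LN1} says that the number of distinct maps $S_\sigma$ with $\sigma\in\Lambda_t$ and $S_\sigma K\cap B(x,e^{-t})\ne\emptyset$ is bounded independently of $x$ and $t$. It implies that for each $A$ there is $C_A$ such that, for all $x$ and $0\le s\le t$,
\begin{equation}\label{eq:wsc}
\#\{g\in\cS:|\ell(g)-t|\le A,\ \dist(x,gK)\le Ae^{-s}\}\le C_Ae^{d(t-s)}.
\end{equation}
Indeed, every word lies in $\Lambda_{t'}$ for some integer multiple $t'$ of $\min_j\ell(S_j)$. Only boundedly many $t'$ are relevant, and for each we cover $B(x,Ae^{-s})$ by balls of radius $e^{-t'}$.

\begin{definition}
Let
\[
\cM=\{h\in\cS^{-1}\cS\cap\cS\cS^{-1}:0\le\ell(h)<L\}.
\]
The IFS, and $\mu$, are of \textbf{finite overlap type} if the weak separation condition holds and $\cM$ is finite.
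\end{definition}

Thus $\cM$ records the relative positions $S_\sigma^{-1}S_\tau$ of pieces of similar size that have a common descendant $S_{\sigma\sigma'}=S_{\tau\tau'}$. Note that $\id\in\cM$ and that $hK\cap K\ne\emptyset$ for $h\in\cM$. The name comes from \cite{BB}, where essentially the same finiteness condition is used for equal contraction factors.

\begin{proposition}\label{prop:cases}
The IFS is of finite overlap type in each of the following cases.
\begin{enumerate}
\item There is a non-empty bounded open set $V$, with $S_jV\subseteq V$ for all $j$, such that
\[
\mathcal{E}=\{S_\sigma^{-1}S_\tau: n\ge0,\ \sigma,\tau\in\Lambda_{nL},\ S_\sigma V\cap S_\tau V\ne\emptyset\}
\]
is finite.
\item The weak separation condition holds, $d=1$, and $S_j(x)=\pm\rho^{n_j}x+d_j$ with $n_j\in\mathbb{N}$, where $\rho\in(0,1)$ is transcendental or has no Galois conjugate of modulus one.
\end{enumerate}
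\end{proposition}

\begin{proof}
Write $h\in\cM$ as $h=S_\sigma^{-1}S_\tau=S_{\sigma'}S_{\tau'}^{-1}$, so that $S_{\sigma\sigma'}=S_{\tau\tau'}$.

(1) A given point lies in $gV$ for at most $\#\mathcal{E}$ maps $g$ coming from $\Lambda_{nL}$. Comparing volumes gives the weak separation condition for $t=nL$, and hence for all $t$. By appending a common word we may assume that $\sigma',\tau'$ are long. Take the least $n$ with $nL\ge\ell(S_\tau)$, and let $\sigma\sigma''$, $\tau\tau''$ be the prefixes of $\sigma\sigma'$, $\tau\tau'$ in $\Lambda_{nL}$. Their images of $V$ both contain $S_{\sigma\sigma'}V$, so $S_{\sigma''}^{-1}hS_{\tau''}\in\mathcal{E}$. Since $S_{\sigma''}$ and $S_{\tau''}$ have length less than $3L$, there are finitely many possible $h$.

(2) Here $h(x)=\pm\rho^mx+z$ with $0\le m<\max n_j$. The two expressions for $h$ give finite sums
\[
z=\sum_{i<m}e_i\rho^i=\sum_{i\ge0}e_i'\rho^i,
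\]
in which each coefficient is a sum of two elements of $\{0,\pm d_0,\dots,\pm d_k\}$. Choose a basis of the $\mathbb{Q}(\rho)$-span of the $d_j$ in which they have coordinates in $\mathbb{Z}[\rho]$. Working with one coordinate at a time, we may assume that the coefficients lie in a fixed finite subset of $\mathbb{Z}[\rho]$.

If $\rho$ is transcendental, then $z$ is a Laurent polynomial in $\rho$ with bounded integer coefficients, and its exponents are bounded above by the first sum and below by the second. If $\rho$ is algebraic, let $v$ be a place of $\mathbb{Q}(\rho)$. The first sum bounds $|z|_v$ when $|\rho|_v>1$, and the second does so when $|\rho|_v<1$. There are finitely many such places. All other places are non-archimedean, and there $|z|_v\le1$. So $z$ has bounded height, and Northcott's theorem applies. In both cases there are finitely many possible $z$.
\end{proof}

\begin{remark}\label{rem:cases}
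Case (1) includes the finite type condition of \cite{HHS}, where $V=(0,1)$, and the conditions of \cite{NW} and \cite{LN2}. By \cite{HHR} it includes every weakly separated IFS with $K=[0,1]$. Its proof also shows that $\cM$ is finite under the finite neighbour condition of \cite{HR}, since two words of one generation with a common descendant generate neighbours of a common net interval. Case (2) includes the examples of \cite{H2}, which fail the finite neighbour condition. The arithmetic idea in (2) appears for Bernoulli convolutions in \cite{AFKP}.
\end{remark}

Until the end of Section \ref{sec:structure}, the IFS is assumed to be of finite overlap type.

\subsection{Weights of maps}

For $g\in\cS$ put
\[
P(g)=\sum_{\sigma:\,S_\sigma=g}p_\sigma,
\qquad\text{and let}\qquad b=\max_j\frac{-\log p_j}{\ell(S_j)}.
\]
A word has at most one prefix whose map has a given length. Hence
\[
P(gg')\ge P(g)P(g')\qquad\text{and}\qquad e^{-b\ell(g)}\le P(g)\le\mu(gK)\le1 .
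\]
For $x\in K$ and $t\ge 0$ let
\[
\cN_t(x)=\{g\in\cS:t\le\ell(g)<t+L,\ \dist(x,gK)\le e^{-t}\}.
\]
By \eqref{eq:wsc} there is an integer $W$ bounding all $\#\cN_t(x)$, and by \eqref{eq:ss},
\begin{equation}\label{eq:ball}
\mu(B(x,e^{-t}))\le W\max\{P(g):g\in\cN_t(x)\}.
\end{equation}

The next lemma says that every map is represented by a word along which $P$ is almost multiplicative.

\begin{lemma}\label{lem:word}
There is a constant $C$ such that every $v\in\cS$ equals $S_\sigma$ for a word $\sigma$ with the following property: whenever $\sigma=\tau_1\tau_2\tau_3$,
\[
P(S_{\tau_1\tau_2})\le C(1+\ell(v))^2P(S_{\tau_1})P(S_{\tau_2}).
\]
\end{lemma}

\begin{proof}
If $v\in u\cS$ with $u\in\cS$, then $uK\supseteq vK$. So by \eqref{eq:wsc} the number of factorizations $v=v_1v_2v_3$ in $\cS$ is at most $n=C(1+\ell(v))^2$. Call a factorization light if $P(v_1)P(v_2)P(v_3)<P(v)/n$. The words $\tau_1\tau_2\tau_3$ with $S_{\tau_i}=v_i$ have total weight $P(v_1)P(v_2)P(v_3)$. Hence the words that induce some light factorization have total weight less than $P(v)$, and some word $\sigma$ representing $v$ induces none. For each factorization induced by $\sigma$,
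\[
nP(v_1)P(v_2)P(v_3)\ge P(v)\ge P(v_1v_2)P(v_3).\qedhere
\]
\end{proof}

\section{Transition Matrices and Loop Classes}
\label{sec:matrices}

\subsection{Transition matrices}

Our matrices are indexed by exact overlaps, as in \cite{AFKP}, rather than by the neighbours of a net interval, as in \cite{F,HHS}.

\begin{definition}
The \textbf{transition matrix} of $g\in\cS$ is the $\cM\times\cM$ matrix
\[
T(g)_{h,h'}=\sum\{p_\sigma:\sigma\in\Lambda_{\ell(g)-\ell(h)},\ hS_\sigma=gh'\}.
\]
\end{definition}

Its row sums are at most $1$, and $T(g)_{\id,\id}=P(g)$. If $T(g)_{\id,h}>0$, then $gh\in\cS$ and
\begin{equation}\label{eq:entry}
e^{-b(\ell(g)+L)}\le T(g)_{\id,h}\le P(gh).
\end{equation}

\begin{lemma}
For all $g_1,g_2\in\cS$ we have $T(g_1g_2)=T(g_1)T(g_2)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be counted in $T(g_1g_2)_{h,h''}$. It factors uniquely as $\tau_1\tau_2$ with $\tau_1\in\Lambda_{\ell(g_1)-\ell(h)}$. Put $h'=g_1^{-1}hS_{\tau_1}$. Then $0\le\ell(h')<L$, $\tau_2\in\Lambda_{\ell(g_2)-\ell(h')}$ and $h'=g_2h''S_{\tau_2}^{-1}$. The first formula for $h'$ shows that $h'\in\cS^{-1}\cS$, and the second that $h'\in\cS\cS^{-1}$. So $h'\in\cM$, $\tau_1$ is counted in $T(g_1)_{h,h'}$, and $\tau_2$ is counted in $T(g_2)_{h',h''}$. Conversely, the concatenation of any two such words is counted in $T(g_1g_2)_{h,h''}$.
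\end{proof}

\subsection{Loop classes}

For $H\subseteq\cM$ and $g\in\cS$ let
\[
H\cdot g=\{h':T(g)_{h,h'}>0\text{ for some }h\in H\},\qquad H(g)=\{\id\}\cdot g .
\]
This is a right action of $\cS$. The finite set $\Omega=\{H(g):g\in\cS\}$ becomes a directed graph, with an edge labelled $j$ from $H$ to $H\cdot S_j$. Every $H\in\Omega$ contains $\id$. By a \emph{loop class} we mean a strongly connected component of this graph that contains an edge. The graph does not depend on the probabilities.

\begin{notation}
For $H\in\Omega$ and $g\in\cS$ put
\[
\cS_H=\{g\in\cS\setminus\{\id\}:H\cdot g=H\},\qquad
Q_H(g)=\max_{h\in H}\sum_{h'}T(g)_{h,h'},
\]
and write $Q=Q_{\{\id\}}$.
\end{notation}

The semigroup $\cS_H$ is non-empty exactly when $H$ lies in a loop class. We have
\begin{equation}\label{eq:sub}
P(g)\le Q(g)\le Q_H(g)\le1,\qquad Q_H(gg')\le Q_H(g)\,Q_{H\cdot g}(g').
\end{equation}
In particular, $Q_H$ is submultiplicative on $\cS_H$, and $Q(gg')\le Q(g)Q_H(g')$ for $g\in\cS_H$. For $h\in\cM$, the set $ghK$ meets $gK$ and has diameter at most $e^{-\ell(g)}$. So \eqref{eq:ss} gives
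\begin{equation}\label{eq:Qball}
Q(g)\le\mu(B(x,2e^{-\ell(g)}))\qquad\text{for }x\in gK .
\end{equation}

The matrices ignore neighbouring pieces that have no common descendant with $g$, so the reverse inequality can fail. It is restored by inserting a fixed map. The maximality argument used to find this map is due to Schief \cite{S} and to Feng and Lau \cite{FL}; we run it inside $\cS_H$.

\begin{lemma}\label{lem:sync}
If $\cS_H\ne\emptyset$, there is $w\in\cS_H$ such that
\[
\mu(B(y,e^{-\ell(uw)}))\le Q(u)\qquad\text{for all }u\in\cS_H\text{ and }y\in uwK .
\]
\end{lemma}

\begin{proof}
For $g\in\cS$ let
\[
\mathcal{V}(g)=\{v\in\cS:\ell(g)\le\ell(v)<\ell(g)+L,\ \dist(vK,gK)\le e^{-\ell(g)}\}.
\]
These sets have bounded cardinality by \eqref{eq:wsc}. Choose $w\in\cS_H$ with $\#\mathcal{V}(w)$ maximal. As $u\mathcal{V}(w)\subseteq\mathcal{V}(uw)$, the two sets are equal for all $u\in\cS_H$.

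Suppose $\sigma\in\Lambda_{\ell(u)}$ and $S_\sigma K$ meets the ball. Then $S_{\sigma\tau}K$ meets the ball for some $\sigma\tau\in\Lambda_{\ell(uw)}$. Thus $S_{\sigma\tau}\in\mathcal{V}(uw)$, and so $S_{\sigma\tau}=uv$ with $v\in\cS$. It follows that $u^{-1}S_\sigma=vS_\tau^{-1}\in\cM$, so $p_\sigma$ is one of the terms of $Q(u)$. Now apply \eqref{eq:ss} with $t=\ell(u)$.
\end{proof}

\section{The Structure of the Set of Local Dimensions}
\label{sec:structure}

\subsection{The spectrum of a loop class}

The \emph{growth rate} of a set $\cG\subseteq\cS$ is
\[
\gr\cG=\limsup_{n\to\infty}\frac1n\log\#\{g\in\cG:n-1<\ell(g)\le n\}.
\]
It is $-\infty$ for the empty set, and by \eqref{eq:wsc} it lies in $[0,d]$ for an infinite set.

\begin{definition}
For $H\in\Omega$, $\alpha\in\mathbb{R}$ and $\varepsilon>0$ let
\[
\cG_H(\alpha,\varepsilon)=\bigl\{g\in\cS_H: e^{-(\alpha+\varepsilon)\ell(g)}\le P(g)\text{ and }Q_H(g)\le e^{-(\alpha-\varepsilon)\ell(g)}\bigr\}.
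\]
Put $f_H(\alpha)=\inf_{\varepsilon>0}\gr\cG_H(\alpha,\varepsilon)$ and $I_H=\{\alpha:f_H(\alpha)\ne-\infty\}$.
\end{definition}

Since $P$ is supermultiplicative and $Q_H$ is submultiplicative, $\cG_H(\alpha,\varepsilon)$ is a semigroup. Thus $\alpha\in I_H$ if and only if $\cG_H(\alpha,\varepsilon)\ne\emptyset$ for all $\varepsilon>0$, and then $f_H(\alpha)\ge0$. We can now state the main result, in which $\dim_P$ is packing dimension.

\begin{theorem}\label{thm:main}
Let $\mu$ be a self-similar measure of finite overlap type on $\mathbb{R}^d$. Each $I_H$ is empty or a compact interval, possibly a point. The function $f_H$ is concave and depends only on the strongly connected component of $H$. For every $\alpha\in\mathbb{R}$,
\[
\dim_HE_\alpha=\dim_PE_\alpha=\max_{H\in\Omega}f_H(\alpha).
\]
In particular, $D(\mu)=\bigcup_{H\in\Omega}I_H$ is a finite union of compact intervals, with at most one interval for each loop class. The local dimensions at periodic points are dense in $D(\mu)$.
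\end{theorem}

The theorem is the combination of Lemma \ref{lem:concave} and Propositions \ref{prop:lower} and \ref{prop:upper}. We begin with two observations.

First, suppose $H'\cdot v=H$ and $H\cdot u=H'$. For $g\in\cS_H$ we have $vgu\in\cS_{H'}$, $P(vgu)\ge P(v)P(g)P(u)$ and $Q_{H'}(vgu)\le Q_H(g)$. Therefore
\begin{equation}\label{eq:transfer}
vgu\in\cG_{H'}(\alpha,2\varepsilon)\quad\text{for all sufficiently long }g\in\cG_H(\alpha,\varepsilon).
\end{equation}

Second, call a finite set $\cA\subseteq\cS$ \emph{separated} if $\dist(gK,g'K)>e^{-\ell(g)}$ for all distinct $g,g'\in\cA$. If $\cA$ and $\cA'$ are separated, then $\cA\cA'$ is separated and has $\#\cA\cdot\#\cA'$ elements. By \eqref{eq:wsc}, any set of maps with lengths in $(n-1,n]$ has a separated subset containing a fixed proportion of its elements. So for $\alpha\in I_H$ and $\varepsilon>0$ there are arbitrarily large $n$ and separated sets $\cA$ with
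\begin{equation}\label{eq:sep}
\cA\subseteq\cG_H(\alpha,\varepsilon),\qquad \ell(\cA)\subseteq(n-1,n],\qquad \#\cA\ge e^{(f_H(\alpha)-\varepsilon)n}.
\end{equation}

\begin{lemma}\label{lem:concave}
The function $f_H$ is upper semicontinuous and concave, and it depends only on the strongly connected component of $H$. The set $I_H$ is empty or a compact interval.
\end{lemma}

\begin{proof}
Upper semicontinuity holds because $\cG_H(\alpha',\varepsilon)\subseteq\cG_H(\alpha,2\varepsilon)$ when $|\alpha-\alpha'|\le\varepsilon$. The statement about components follows from \eqref{eq:transfer}, as $g\mapsto vgu$ is injective.

Let $\alpha_1,\alpha_2\in I_H$, and choose $\cA_i$ and $n_i$ for $\alpha_i$ as in \eqref{eq:sep}. The set $\cA=\cA_1^{n_2}\cA_2^{n_1}$ is separated, its elements have length at most $2n_1n_2$, and
\[
\log\#\cA\ge(f_H(\alpha_1)+f_H(\alpha_2)-2\varepsilon)n_1n_2.
\]
The two halves of an element of $\cA$ each have length $(1+o(1))n_1n_2$ as $n_1,n_2\to\infty$. So for large $n_1,n_2$ the semigroup $\cG_H(\frac{\alpha_1+\alpha_2}{2},2\varepsilon)$ contains $\cA$ and all its powers, and has growth rate at least $\frac12(f_H(\alpha_1)+f_H(\alpha_2))-\varepsilon$. Hence $f_H$ is midpoint concave, and it is concave by upper semicontinuity.

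Finally, $I_H=\{f_H\ge0\}$ is closed and convex. It lies in $[0,b]$ since $e^{-b\ell(g)}\le P(g)\le Q_H(g)\le1$.
\end{proof}

\subsection{Points with a prescribed local dimension}

The lower bound comes from a Moran construction of the kind used in \cite{FL}.

\begin{proposition}\label{prop:lower}
If $\alpha\in I_H$, then $E_\alpha\ne\emptyset$ and $\dim_HE_\alpha\ge f_H(\alpha)$. Moreover, $\alpha$ is a limit of local dimensions at periodic points.
\end{proposition}

\begin{proof}
Take $w$ from Lemma \ref{lem:sync}. Multiply the sets in \eqref{eq:sep} on the left by $w$ and use \eqref{eq:transfer}. For each $j\ge1$ this gives a non-empty separated set $\cA_j\subseteq\cG_H(\alpha,1/j)\cap w\cS$ with
\[
\log\#\cA_j\ge(f_H(\alpha)-1/j)\,\ell(g)\quad\text{for all }g\in\cA_j .
\]
Let $j(n)\to\infty$ so slowly that the lengths in $\cA_{j(n)}$ are $o(n)$. Choose any $g_n\in\cA_{j(n)}$, put $u_n=g_1\cdots g_n$, and let $y$ be the point of $\bigcap_nu_nK$. Then $\ell(u_{n+1})/\ell(u_n)\to1$ and $y\in u_nwK$. We obtain
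\begin{align*}
\mu(B(y,e^{-\ell(u_n)}))&\ge P(u_n)\ge\prod_{i\le n}P(g_i)\ge e^{-(\alpha+o(1))\ell(u_n)},\\
\mu(B(y,e^{-\ell(u_nw)}))&\le Q(u_n)\le\prod_{i\le n}Q_H(g_i)\le e^{-(\alpha-o(1))\ell(u_n)}.
\end{align*}
Thus $y\in E_\alpha$.

Let $\nu$ be the distribution of $y$ when the $g_n$ are chosen uniformly and independently. As $\cA_{j(1)}\cdots\cA_{j(n)}$ is separated,
\[
\nu(B(y,e^{-\ell(u_n)}))\le\prod_{i\le n}(\#\cA_{j(i)})^{-1}\le e^{-(f_H(\alpha)-o(1))\ell(u_n)}.
\]
The mass distribution principle gives $\dim_HE_\alpha\ge f_H(\alpha)$.

Now let $y$ be the fixed point of some $g\in\cA_j$. By Lemma \ref{lem:sync} and \eqref{eq:Qball},
\[
\mu(B(y,e^{-\ell(g^nw)}))\le Q(g^n)\le\mu(B(y,2e^{-\ell(g^n)})).
\]
Since $\id\in H(g)$, the sets $H(g^n)$ increase, and they eventually equal some $H'$. So $Q(g^n)$ is comparable to the norm of the $n$th power of the restriction of $T(g)$ to $H'\times H'$. If $\varrho$ is the spectral radius of this restriction, then $\dloc\mu(y)=-\log\varrho/\ell(g)$. As $P(g)\le\varrho\le Q_H(g)$, this number is within $1/j$ of $\alpha$.
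\end{proof}

\subsection{There are no other local dimensions}

Let $x\in E_\alpha$. Call an interval $[s,s']$ \emph{$\varepsilon$-good} for $x$ if there are $u\in\cS$, $H\in\Omega$ and $g\in\cG_H(\alpha,\varepsilon)$ with
\[
u\in\cN_s(x)\qquad\text{and}\qquad ug\in\cN_{s'}(x).
\]
It is important that $H$ is not required to equal $H(u)$.

\begin{lemma}\label{lem:key}
For each $\varepsilon>0$ there is $\eta>0$ with the following property. Let $x\in E_\alpha$ and $\delta>0$. For all sufficiently large $t$, every closed interval $J\subseteq[0,t]$ with $|J|\ge\delta t$ contains an $\varepsilon$-good interval of length at least $\eta|J|$.
\end{lemma}

\begin{proof}
Put
\[
N=\#\Omega,\quad \rho=\min\Bigl(\frac14,\frac{\varepsilon}{5b}\Bigr),\quad\theta=\frac{\rho^{N+1}}4,\quad\eta=\frac{\rho^N\theta^W}{2}.
\]
The terms $o(t)$ below depend on $x$, but are uniform in all other choices. Since $x\in S_\sigma K$ for some $\sigma\in\Lambda_t$, we have $0\le\alpha\le b$. Define the \emph{excess} of $g\in\cS$ by
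\[
m(g)=-\log P(g)-\alpha\ell(g),
\]
so that $|m(g)|\le b\ell(g)$.

Uniformly for $0\le s\le t$ we have $\log\mu(B(x,e^{-s}))=-\alpha s+o(t)$. If $u\in\cN_s(x)$ and $h\in\cM$, then $uhK\subseteq B(x,3e^{-s})$. Hence
\begin{equation}\label{eq:pos}
m(uh)\ge-o(t)\quad\text{whenever }0\le s\le t,\ u\in\cN_s(x),\ h\in\cM,\ uh\in\cS .
\end{equation}
On the other hand, by \eqref{eq:ball}, for each $s^*\in[0,t]$ there is $v\in\cN_{s^*}(x)$ with $m(v)\le o(t)$. Represent $v$ by a word as in Lemma \ref{lem:word}. For $0\le s\le\ell(v)$, let $u(s)$ be the map given by the prefix of this word that lies in $\Lambda_s$. We call $u(\cdot)$ a \emph{thread ending at} $s^*$. It satisfies $u(s)\in\cN_s(x)$ for $s\le s^*$. By Lemma \ref{lem:word}, for $s\le s'$,
\begin{equation}\label{eq:add}
m(u(s'))-m(u(s))=m\bigl(u(s)^{-1}u(s')\bigr)+o(t).
\end{equation}
In particular,
\begin{equation}\label{eq:lip}
|m(u(s'))-m(u(s))|\le b|s'-s|+o(t)\quad\text{and}\quad m(u(s))\le b|s^*-s|+o(t).
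\end{equation}

\medskip
\noindent\textbf{Step 1: A thread with small excess on a whole interval.}
We construct intervals $J=J_0\supseteq J_1\supseteq\cdots$ with $|J_i|=\theta^i|J|$. Given $J_i$, let $u_i$ be a thread ending at its right endpoint. If $m(u_i(s))\le4b\theta|J_i|$ for all $s\in J_i$, we stop. Otherwise we choose $J_{i+1}\subseteq J_i$ to contain a point where this fails. Then \eqref{eq:lip} gives
\[
m(u_i(s))\ge3b|J_{i+1}|-o(t)\quad\text{for all }s\in J_{i+1}.
\]

Suppose the construction reaches $J_W$, and take $s\in J_W$. For $i<j\le W$, \eqref{eq:lip} gives $m(u_j(s))\le b|J_{i+1}|+o(t)$. Since $|J_{i+1}|\ge\theta^W\delta t$, we get $u_i(s)\ne u_j(s)$ when $t$ is large. So $\cN_s(x)$ has $W+1$ distinct elements, which is impossible.

Hence there are an interval $J'\subseteq J$ with $|J'|\ge\theta^W|J|$ and a thread $u$ such that
\begin{equation}\label{eq:small}
u(s)\in\cN_s(x)\quad\text{and}\quad m(u(s))\le b\rho^{N+1}|J'|\qquad\text{for all }s\in J'.
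\end{equation}

\medskip
\noindent\textbf{Step 2: Closing a loop.}
Let $s_*$ be the left endpoint of $J'$, let $u_*=u(s_*)$, and put $s_i=s_*+\rho^{N-i}|J'|$ for $0\le i\le N$. Two of the $N+1$ sets $H(u_*^{-1}u(s_i))$ coincide. Say they equal $H$, for the indices $i<j$. Write
\[
u(s_i)=u_*a,\qquad u(s_j)=u_*ag,\qquad \Delta=s_j-s_*\ge\rho^N|J'| .
\]
Then $\ell(a)\le\rho\Delta+L$ and, for large $t$, $\ell(g)\ge\Delta/2$. Also $H(a)=H$ and $g\in\cS_H$. By \eqref{eq:pos}, \eqref{eq:add} and \eqref{eq:small},
\begin{equation}\label{eq:Pg}
-\log P(g)\le\alpha\ell(g)+b\rho\Delta+o(t).
\end{equation}

Next, let $h\in H$ and $T(g)_{h,h'}>0$. Since $T(a)_{\id,h}>0$, \eqref{eq:entry} shows that $agh'\in\cS$ and
\[
P(u_*agh')\ge P(u_*)\,T(a)_{\id,h}\,T(g)_{h,h'}\ge P(u_*)\,e^{-b(\rho\Delta+2L)}\,T(g)_{h,h'} .
\]
Here $m(u_*agh')\ge-o(t)$ by \eqref{eq:pos}, and $m(u_*)\le b\rho\Delta$ by \eqref{eq:small}. So $-\log T(g)_{h,h'}\ge\alpha\ell(g)-2b\rho\Delta-o(t)$. Summing over the finitely many $h'$, we obtain
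\begin{equation}\label{eq:Qg}
-\log Q_H(g)\ge\alpha\ell(g)-2b\rho\Delta-o(t).
\end{equation}
Now $2b\rho\Delta\le\frac45\varepsilon\ell(g)$, and $\ell(g)\ge\eta\delta t$. Thus \eqref{eq:Pg} and \eqref{eq:Qg} show that $g\in\cG_H(\alpha,\varepsilon)$ for large $t$. The interval $[s_i,s_j]$ is therefore $\varepsilon$-good, and its length is at least $\Delta/2\ge\eta|J|$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $E_\alpha\ne\emptyset$, then $\alpha\in I_H$ for some $H\in\Omega$, and $\dim_PE_\alpha\le\max_Hf_H(\alpha)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:key}, for each $\varepsilon$ some $\cG_H(\alpha,\varepsilon)$ is non-empty. As $\Omega$ is finite, one $H$ works for all $\varepsilon$. This proves the first claim.

Let $\beta>\max_Hf_H(\alpha)\ge0$. Choose $\varepsilon$ such that $\bigcup_H\cG_H(\alpha,\varepsilon)$ has $O(e^{\beta s})$ elements of length at most $s$, and take $\eta$ from Lemma \ref{lem:key}. Let $\delta>0$, and choose $n_0$ with $\eta\delta\sum_{i=1}^{n_0}1/i>1$.

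We claim that for $x\in E_\alpha$ and all $t\ge t(x)$, the interval $[0,t]$ contains at most $n_0$ non-overlapping $\varepsilon$-good intervals of total length at least $(1-\delta)t$. Select them one at a time. If $i-1<n_0$ have been selected and the uncovered length exceeds $\delta t$, then some gap has length at least $\delta t/i$. By Lemma \ref{lem:key}, applied with $\delta/n_0$, this gap contains a good interval of length at least $\eta\delta t/i$. The choice of $n_0$ forces the process to stop in time.

Let the selected intervals be $[s_i,s_i']$, $1\le i\le n$, in increasing order, with associated maps $u_i$ and $g_i$. Put $s_0'=0$, $u_0=g_0=\id$ and $s_{n+1}=t$, and pick $u_{n+1}\in\cN_t(x)$. We count the sequences $(u_1,g_1,\dots,u_n,g_n,u_{n+1})$ that can arise as $x$ varies.

There are $O(t^{2n_0})$ choices for $n$ and the integer parts of the $s_i,s_i'$. Fix these. There are then $O(e^{\beta(s_i'-s_i)})$ choices for $g_i$. The set $u_{i+1}K$ is within distance $3e^{-s_i'}$ of each point of $u_ig_iK$. So once $u_ig_i$ is known, \eqref{eq:wsc} leaves $O(e^{d(s_{i+1}-s_i')})$ choices for $u_{i+1}$. In all there are $O(t^{2n_0}e^{(\beta+d\delta)t})$ sequences, and $u_{n+1}$ locates $x$ in a ball of radius $2e^{-t}$.

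Hence each set $\{x\in E_\alpha:t(x)\le t_0\}$ has upper box dimension at most $\beta+d\delta$. Countably many of these sets cover $E_\alpha$, so $\dim_PE_\alpha\le\beta+d\delta$. As $\beta$ and $\delta$ were arbitrary, the result follows.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Lower local dimensions}

An infinite word $\omega$ \emph{codes} the point of $\bigcap_nS_{\omega_1}\cdots S_{\omega_n}K$. For $H$ in a loop class, let $K_H$ be the set of points coded by the infinite words whose path from $H$ never leaves that loop class. Put
\[
\gamma_H^-=\inf_{x\in K_H}\lloc\mu(x),\qquad
\gamma_H^+=\sup_{g\in\cS_H}\frac{-\log Q_H(g)}{\ell(g)} .
\]
Both numbers lie in $[0,b]$, and they depend only on the loop class. Indeed, if $H'\cdot v=H$ and $H\cdot u=H'$, then $vK_H\subseteq K_{H'}$, $\lloc\mu(vx)\le\lloc\mu(x)$, and $Q_{H'}(vg^nu)\le Q_H(g)^n$ for $g\in\cS_H$.

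\begin{theorem}\label{thm:lower}
If $\mu$ is of finite overlap type, then $\{\lloc\mu(x):x\in K\}$ is the union, over the loop classes, of the sets $\{\gamma:\gamma_H^-\le\gamma\le\gamma_H^+\}$. In particular, it is a finite union of compact intervals.
\end{theorem}

\begin{proof}
Let $\gamma=\lloc\mu(x)$. Since $\mu=\sum p_jS_j\mu$, the number $\gamma$ is the minimum of $\lloc\mu(S_j^{-1}x)$ over the $j$ with $x\in S_jK$. So $x$ is coded by a word whose prefixes give maps $u_n$ with $\lloc\mu(u_n^{-1}x)=\gamma$ for all $n$. Some $H$ equals $H(u_n)$ for infinitely many $n$; fix one such $n$. Then $u_n^{-1}x\in K_H$, so $\gamma\ge\gamma_H^-$. There are arbitrarily long $g\in\cS_H$ with $x\in u_ngK$. For these, \eqref{eq:Qball} gives
\[
Q_H(g)\min_{h\in H}T(u_n)_{\id,h}\le Q(u_ng)\le\mu(B(x,2e^{-\ell(u_ng)})).
\]
Hence $\gamma\le\gamma_H^+$.

Conversely, let $\gamma_H^-\le\gamma\le\gamma_H^+$, and take $w$ from Lemma \ref{lem:sync}. Write $U(y,t)=-\log\mu(B(y,e^{-t}))$, which is non-decreasing in $t$.

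\medskip
\noindent\textbf{Claim.} \emph{Let $\varepsilon>0$. Suppose that $u\in\cS_H$ is long enough in terms of $\varepsilon$, and that $Q(u)\le e^{-(\gamma-\varepsilon)\ell(u)}$. Then there are arbitrarily long $u'\in u\cS_H$ such that $Q(u')\le e^{-(\gamma-\varepsilon/2)\ell(u')}$ and, for all $y\in u'K$,}
\[
\inf\{U(y,t)/t:\ell(uw)+1\le t\le\ell(u')\}\in[\gamma-2\varepsilon,\gamma+2\varepsilon].
\]

The Claim finishes the proof. Its hypothesis on $Q(u)$ is trivial for $\varepsilon=\gamma+1$, so we can apply it repeatedly, halving $\varepsilon$ each time. The resulting nested sets $uK$ shrink to a point $y$. The gaps between successive ranges of $t$ have bounded length, so $\lloc\mu(y)=\gamma$.

To prove the Claim, choose $x\in K_H$ with $\lloc\mu(x)<\gamma+\varepsilon$. Choose also $a\in w\cS_H$ with $Q_H(a)\le e^{-(\gamma-\varepsilon/4)\ell(a)}$; one can take $w$ times a high power of an element that nearly attains $\gamma_H^+$. The terms $O(1)$ below may depend on these choices, but not on $u$, $n$ or $t$.

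For large $n$ put $z=ua^nw(x)$ and $t_0=\ell(ua^nw)$. For $0\le i\le n$ we have $z\in ua^iwK$, so Lemma \ref{lem:sync} and \eqref{eq:sub} give
\[
U(z,\ell(ua^iw))\ge(\gamma-\varepsilon)\ell(u)+(\gamma-\varepsilon/4)\,i\,\ell(a).
\]
Thus $U(z,t)\ge(\gamma-\varepsilon)t-O(1)$ on $[\ell(uw),t_0]$, and $U(z,t_0)\ge(\gamma-\varepsilon/3)t_0$ if $n$ is large. As $\lloc\mu(z)\le\lloc\mu(x)$, there is a first $t_1$ among $t_0,t_0+1,\dots$ with $U(z,t_1)<(\gamma+\varepsilon)t_1$. By monotonicity, $U(z,t)\ge(\gamma-\varepsilon/3)t-O(1)$ on $[t_0,t_1]$.

Take a word coding $x$ whose path stays in the loop class. Let $v=ua^nwS_\sigma$, where $\sigma$ is its shortest prefix for which $\ell(v)\ge t_1+2$. There is a path of bounded length from $H\cdot v$ back to $H$. Appending it to $v$ gives $u'\in u\cS_H$ with $\ell(u')=t_1+O(1)$. By \eqref{eq:sub} and \eqref{eq:Qball}, for large $n$,
\[
Q(u')\le Q(v)\le e^{-U(z,t_1)}\le e^{-(\gamma-\varepsilon/2)\ell(u')}.
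\]
If $y\in u'K$, then $|y-z|\le e^{-t_1-2}$. So $U(y,t)\ge U(z,t-1)$ for $t\le t_1$, and $U(y,t_1-1)\le U(z,t_1)<(\gamma+\varepsilon)t_1$. With monotonicity, the first inequality gives $U(y,t)\ge(\gamma-\varepsilon)t-O(1)$ on $[\ell(uw)+1,\ell(u')]$. The Claim follows once $\ell(u)$ is large enough.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{A construction with reflections}

Let $R(x)=1-x$. Testud \cite{T} studied systems containing both a map $\psi$ and $\psi R$ by comparing $\mu$ with $(\mu+R\mu)/2$. We use this idea, arranging that the average is a prescribed measure.

Let $\lambda$ be a non-atomic probability measure on $[0,1]$ with $R\lambda=\lambda$. A \emph{branch} is a contracting similarity $\phi$ of $[0,1]$ into itself such that $\phi\lambda$ is the normalized restriction of $\lambda$ to $\phi[0,1]$. Statements about functions are meant $\lambda$-almost everywhere.

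\begin{lemma}\label{lem:build}
Let $\Phi$ and $\Psi$ be finite families of branches. Suppose that each family has non-overlapping images and is closed under conjugation by $R$, and that the images of $\Psi$ together have full measure. Let $\kappa$ and $\chi$ be functions, constant on each $\psi[0,1]$ with $\psi\in\Psi$, such that
\[
0\le\kappa\le1,\qquad\kappa\circ R=\kappa,\qquad\chi\ge0,\qquad\chi+\chi\circ R=2 .
\]
Suppose also that $\kappa$ is constant on each $\phi[0,1]$, $\phi\in\Phi$, and vanishes elsewhere. Then there is a self-similar measure $\mu=F\lambda$, generated by maps among the $\phi$, $\psi$ and $\psi R$, such that $0\le F\le2$ and
\begin{equation}\label{eq:F}
F(x)=\kappa(x)F(\phi^{-1}x)+(1-\kappa(x))\chi(x).
\end{equation}
Here $\phi\in\Phi$ is the branch whose image contains $x$, and the first term is $0$ if there is none.
\end{lemma}

\begin{proof}
Let $c_\phi=\int_{\phi[0,1]}\kappa\,d\lambda$ and $c'_\psi=\int_{\psi[0,1]}(1-\kappa)\chi\,d\lambda$. By symmetry these numbers sum to $1$. Discarding terms of weight zero, define $\mu$ by
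\[
\mu=\sum_{\phi\in\Phi}c_\phi\,\phi\mu+\sum_{\psi\in\Psi}\frac{c'_\psi}2(\psi\mu+\psi R\mu).
\]
Averaging this equation with its reflection shows that $\nu=(\mu+R\mu)/2$ satisfies
\[
\nu=\sum_{\phi\in\Phi} c_\phi\,\phi\nu+\sum_{\psi\in\Psi}\Bigl(\int_{\psi[0,1]}(1-\kappa)\,d\lambda\Bigr)\psi\nu .
\]
So does $\lambda$, and hence $\nu=\lambda$ by uniqueness. Thus $\mu\le2\lambda$, and taking densities in the defining equation gives \eqref{eq:F}.
\end{proof}

\subsection{The sets that occur on the line}

\begin{theorem}\label{thm:sets}
A set $D\subseteq\mathbb{R}$ is the set of local dimensions of a self-similar measure of finite overlap type on $\mathbb{R}$ if and only if it is a non-empty finite union of compact intervals and $0<\min D\le1$. The measure can be chosen to be of finite type in the sense of \cite{HHS}.
\end{theorem}

\begin{proof}
For necessity, combine Theorem \ref{thm:main} with two known facts. A self-similar measure on $\mathbb{R}$ has a local dimension, at most $1$, at almost every point \cite{FH}. Also, when $K$ is not a point, there are $C,c>0$ with $\mu(B(x,r))\le Cr^c$ for all $x$ and $r$ \cite{FL}.

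Conversely, let $D$ be the disjoint union of the intervals $[\alpha_i,\beta_i]$, $1\le i\le m$, with $s=\alpha_1=\min D$. Put $N=4m+2$, $r=N^{-1/s}$, and
\[
\phi_j(x)=rx+\frac{j(1-r)}{N-1},\qquad j=0,\dots,N-1 .
\]
Let $\lambda$ be the self-similar measure of these maps with equal weights. Then $\lambda(B(x,\delta))$ is comparable to $\delta^s$ on its support, and $R\phi_jR=\phi_{N-1-j}$. We call $N-1-j$ the mirror image of the digit $j$. Let $G_i=\{2i-1,2i\}$, and set
\[
\kappa_{2i-1}=r^{\alpha_i-s},\qquad\kappa_{2i}=r^{\beta_i-s},\qquad\kappa_0=0,\qquad\kappa_{N-1-j}=\kappa_j .
\]
Let $\chi_{jj'}$ be $0$ if $j,j'$ lie in the same $G_i$, $2$ if their mirror images do, and $1$ otherwise. Apply Lemma \ref{lem:build} with $\Phi=\{\phi_j\}$ and $\Psi=\{\phi_j\phi_{j'}\}$, where $\kappa=\kappa_j$ on $\phi_j[0,1]$ and $\chi=\chi_{jj'}$ on $\phi_j\phi_{j'}[0,1]$.

Call a pair of digits $jj'$ \emph{active} if $(1-\kappa_j)\chi_{jj'}>0$. Every pair beginning with $0$ or $N-1$ is active. Let $x$ be coded by $\omega$ with respect to the $\phi_j$, and put $\Delta_n=\phi_{\omega_1}\cdots\phi_{\omega_n}[0,1]$.

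Suppose $\omega$ contains an active pair, and let $\omega_n\omega_{n+1}$ be the first. By \eqref{eq:F}, $F$ is bounded below on $\Delta_{n+1}$ by a positive constant. As $F\le2$, we get $\dloc\mu(x)=s$. Such points are dense in the support of $\lambda$, so $\mu$ and $\lambda$ have the same support.

Suppose $\omega$ contains no active pair. Then the digits $0$ and $N-1$ do not occur, so $B(x,r^{n+1})\subseteq\Delta_n\subseteq B(x,r^n)$. By \eqref{eq:F},
\[
\mu(\Delta_n)=\mu(\phi_{\omega_n}[0,1])\prod_{l<n}\frac{\kappa_{\omega_l}}N .
\]
Hence $\dloc\mu(x)$, if it exists, is the limiting average of the numbers $\log_r(\kappa_{\omega_l}/N)$. If a digit of some $G_i$ with $i\ge2$ occurs, then all later digits lie in $G_i$, because $\kappa_j<1$ for $j\in G_i$. The limit then lies in $[\alpha_i,\beta_i]$. Otherwise every digit $j$ of $\omega$ lies in $G_1$ or has $\kappa_j=1$, and the limit lies in $[\alpha_1,\beta_1]$. Every value in $[\alpha_i,\beta_i]$ is attained by a sequence in $G_i^{\mathbb{N}}$ with suitable digit frequencies. So $D(\mu)=D$.

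Finally, each composition of maps of the IFS is a composition of the $\phi_j$, possibly composed on the right with $R$. Two images of $(0,1)$ under such maps are disjoint or nested, and all ratios are powers of $r$. So there are finitely many neighbourhood types, as required in \cite{HHS}.
\end{proof}

\subsection{Two counterexamples}

The first example shows that Theorem \ref{thm:main} does not extend to all self-similar measures. The set on which a maximum of finitely many concave functions is finite has finitely many components. So the example also answers the second question of \cite{R} in the negative.

\begin{theorem}\label{thm:infinite}
There is a self-similar measure $\mu$ with support $[0,1]$ such that
\[
D(\mu)\cap\Bigl(\frac73,\infty\Bigr)=\Bigl\{\frac73+\frac23\cdot4^{-j}:j=0,1,2,\dots\Bigr\}.
\]
\end{theorem}

The proof uses the classical combinatorics of period doubling (see \cite{CE}), and we include what is needed. Let $\phi_0(x)=x/4$ and $\phi_1(x)=1/2-x/4$. Their coding map $\pi:\{0,1\}^{\mathbb{N}}\to[0,1/2]$ is injective, and we order sequences by their images. Thus at the first difference between two sequences, $0\prec1$ if the common prefix contains an even number of ones, and $1\prec0$ otherwise.

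Let $\zeta$ be the substitution $0\mapsto11$, $1\mapsto10$. It preserves the parity of the number of ones, and $11\prec10$, so it is strictly increasing. Let $\xi=101110\cdots$ be its fixed point, and let $X$ be the set of sequences all of whose tails are $\preceq\xi$. (A sequence counts as one of its own tails.)

\begin{lemma}\label{lem:doubling}
For each $n\ge0$, the periodic sequence $\zeta^n(0^\infty)$ lies in $X$, and its frequency of zeros is $\frac13+\frac23(-\frac12)^n$. An element of $X$ that has none of these sequences as a tail has frequency of zeros $\frac13$, and so does $\xi$.
\end{lemma}

\begin{proof}
Let $\omega\in X$. A tail of $\zeta(\omega)$ is either the image of a tail of $\omega$, or begins with $01$ or $11$. In each case it is $\preceq\xi$. So $\zeta(X)\subseteq X$, and clearly $0^\infty\in X$. If a word has proportion $y$ of zeros, then its image has proportion $(1-y)/2$. This gives the stated frequencies of the periodic sequences. It also shows that a sequence with a tail in the range of $\zeta^n$ for every $n$, such as $\xi$, has frequency $\frac13$.

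It remains to check that each $\omega\in X$ has a tail $\zeta(\omega')$, where either $\omega'\in X$ or $\omega=0^\infty$ and no such tail is claimed. Sequences beginning with $100$, $10110$ or $101111$ exceed $\xi$, so these words do not occur in $\omega$. Hence, from the first occurrence of $10$ onwards, $\omega$ is a concatenation of the words $10=\zeta(1)$ and $1110=\zeta(01)$. If $10$ does not occur and $\omega\ne0^\infty$, then $\omega$ has the tail $1^\infty=\zeta(0^\infty)$. So each $\omega\ne0^\infty$ has a tail $\zeta(\omega')$, and $\omega'\in X$ since $\zeta$ is strictly increasing and fixes $\xi$. Repeating this, we either reach $0^\infty$ or find a tail in the range of every $\zeta^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\theta=\pi(\xi)\in(1/4,1/2)$. Apply Lemma \ref{lem:build} with Lebesgue measure and $\Phi=\{\phi_0,\phi_1,R\phi_0R,R\phi_1R\}$. Take $\kappa=1/4$ on $[1/4,3/4]$ and $\kappa=1/16$ elsewhere. Take $\chi$ equal to $0$, $1$ and $2$ on $[0,\theta]$, $[\theta,1-\theta]$ and $[1-\theta,1]$ respectively. For $\Psi$ take the increasing similarities onto the intervals into which $1/4,\theta,1-\theta,3/4$ divide $[0,1]$.

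By \eqref{eq:F}, $F\ge3/4$ on $[\theta,1]$. So for every binary word $\sigma$, $F$ is bounded below on $\phi_\sigma[\theta,1]$, and the local dimension is $1$ on this interval. Since $[0,\theta)\subseteq\phi_0[0,1]\cup\phi_1[0,1]$, a point in none of these intervals is $x=\pi(\omega)$ with $\omega\in X$. The set $\pi(X)$ is nowhere dense, so $\mu$ has support $[0,1]$.

For such $x$, put $\Delta_n=\phi_{\omega_1}\cdots\phi_{\omega_n}[0,1]$, and let $Z_n$ be the number of zeros among $\omega_1,\dots,\omega_n$. By \eqref{eq:F},
\begin{equation}\label{eq:cyl}
\mu(\Delta_n)\ge4^{-2n-Z_n}.
\end{equation}
So if $Z_n/n\to1/3$, the local dimension at $x$, if it exists, is at most $7/3$.

Otherwise $\omega$ has a tail $\zeta^l(0^\infty)$. It then has finitely many distinct tails, and none equals $\xi$, since the frequencies differ. Hence there is $j$ such that
\[
\phi_{\omega_{i+1}}\cdots\phi_{\omega_n}[0,1]\subseteq[0,\theta)\quad\text{whenever }n-i\ge j.
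\]
As $\chi=0$ on $[0,\theta)$, applying \eqref{eq:F} $n-j$ times reverses \eqref{eq:cyl} up to a constant factor. Either $\omega=0^\infty$, or the images of its finitely many tails all lie in $(0,1/2)$. In both cases $B(x,c4^{-n})\cap[0,1]\subseteq\Delta_n$ for some $c>0$ and all $n$. Therefore
\[
\dloc\mu(x)=2+\lim_{n\to\infty}\frac{Z_n}n=\frac73+\frac23\Bigl(-\frac12\Bigr)^l .
\]
Every $l\ge0$ occurs by Lemma \ref{lem:doubling}, and the value exceeds $7/3$ exactly when $l$ is even.
\end{proof}

Our last example answers the third question of \cite{R}. Recall that the $L^q$-spectrum is
\[
\tau(q)=\liminf_{r\to0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},
\]
where the supremum is over disjoint families of balls centred in $K$. The multifractal formalism is the identity $\dim_HE_\alpha=\inf_q(\alpha q-\tau(q))$ for all $\alpha$.

\begin{example}
Give the map $\phi(x)=x/2+1/4$ probability $1/4$, and give probability $1/8$ to each of
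\[
\frac x4,\quad\frac{1-x}4,\quad\frac{2+x}4,\quad\frac{3-x}4,\quad\frac{3+x}4,\quad\frac{4-x}4 .
\]
The ratios are $\pm$ powers of $1/2$ and the translations are rational, so this IFS is of finite type \cite{NW}. Its measure is the one given by Lemma \ref{lem:build} for Lebesgue measure, with $\Phi=\{\phi\}$, $\kappa=1/2$ on $[1/4,3/4]$, and $\chi=1,0,2,1$ on the four quarters of $[0,1]$. By \eqref{eq:F}, $1\le F\le2$ on $[1/2,1]$, and
\[
F=2^{-n}\quad\text{on }\Bigl[\frac12-2^{-n-1},\ \frac12-2^{-n-2}\Bigr],\qquad n\ge0 .
\]
So the local dimension is $1$ at every point of $[0,1]$, and the multifractal spectrum is concave.

Since $\tau$ is finite and concave, the multifractal formalism would force $\tau(q)=q-1$ for all $q$. But the displayed interval is a ball of radius $2^{-n-3}$ and measure $2^{-2n-2}$. Hence $\tau(q)\le2q<q-1$ for $q<-1$, and the formalism fails.
\end{example}

\end{document}
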